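\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\J}{\mathrm{J}}

\title{Stably linearizable Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{The ground field is $\CC$ unless another field is named.}

\begin{document}

\begin{abstract}
We show that cancellation fails for birational involutions of $\PP^3$, and for transformations of every even order: there are families of arbitrarily large dimension of non-conjugate transformations that are stably linearizable but not linearizable.
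\end{abstract}

\maketitle

A finite subgroup $G\subset\Bir(\PP^n)$ is \emph{linearizable} if its action is birationally conjugate to the action on the projectivization of a linear representation of $G$. It is \emph{stably linearizable} if this holds for its action on $\PP^n\times\PP^r$ for some $r$, where $G$ acts trivially on the second factor. The equivariant form of Zariski's cancellation problem asks whether the two properties are equivalent. For non-abelian groups, they are known to differ.

\begin{example}
\label{example:known}
The group $\mathfrak{S}_3\times\mumu_2$ has an action on the sextic del Pezzo surface that is stably linearizable \cite{LPR} and not linearizable \cite{Iskovskikh}. The same holds for $\mumu_3\rtimes\mumu_4$ on a quartic del Pezzo surface \cite{TZ}, and for $\mathfrak{A}_6$ on the Segre cubic threefold \cite{CheltsovShramov,HT}.
\end{example}

The most basic case is that of a single transformation of finite order. In the plane, cancellation then holds. Indeed, such a transformation is linearizable unless one of its non-trivial powers fixes a curve of positive genus pointwise \cite{Blanc}, and such a curve also obstructs stable linearizability \cite{BP}. For transformations of infinite order, Popov deduced from \cite{BCTSS} that cancellation fails in higher dimensions \cite{Popov}. We know of no earlier counterexample of finite order in dimension three or four.

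A related problem is to tell conjugacy classes apart. The group $\Bir(\PP^3)$ contains continuous families of non-conjugate finite subgroups, such as Krylov's subgroups isomorphic to $\mathfrak{A}_5$ \cite{Krylov} and Cheltsov's subgroups $\mumu_2^4\rtimes\mumu_3$ acting on Kummer quartic double solids \cite{Cheltsov}. These are distinguished by birational rigidity. For his family, Cheltsov asks whether the invariants of \cite{BP,KPT,HKT} could be used instead. We will see that, already for involutions, there are continuous families whose members no stable invariant can distinguish from each other or from a reflection.

To construct them, take a polynomial $\lambda\in\CC[w]$, put $t=w^2$, and write $\lambda(w)=B(t)+wA(t)$. Set
\begin{equation}
\label{equation:P}
P_\lambda(x,t)=A(t)\big(x^3+3tx\big)+B(t)\big(3x^2+t\big).
\end{equation}
Expanding the cubes, we get
\begin{equation}
\label{equation:cubes}
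2wP_\lambda(x,w^2)=\lambda(w)(x+w)^3-\lambda(-w)(x-w)^3.
\end{equation}
For $d\geqslant 1$, let $\Lambda_d$ be the set of monic polynomials $\lambda$ of degree $d$ such that $\lambda(0)=1$ and $\lambda(w)\lambda(-w)$ has no multiple roots. It is a non-empty Zariski open subset of $\CC^{d-1}$.

Fix an even integer $m=2k\geqslant 2$ and a primitive $m$-th root of unity $\zeta$. In affine coordinates $s,x,u$ on $\PP^3$, define
\begin{equation}
\label{equation:g}
g_\lambda\colon(s,x,u)\longmapsto\Big(\zeta s,\ x,\ \frac{P_\lambda(x,s^m)}{u}\Big).
\end{equation}
Its square is the linear map $(s,x,u)\mapsto(\zeta^2s,x,u)$, and $g_\lambda$ has order $m$. Our main result is the following.

\begin{theorem}
\label{theorem:main}
Suppose that $md\geqslant 6$, and let $\lambda\in\Lambda_d$. Then
\begin{itemize}
\item[(i)] the transformation $g_\lambda\times\mathrm{id}$ of $\PP^3\times\PP^3$ is birationally conjugate to the linear map $\mathrm{diag}(\zeta,1,1,1,1,1)$ of $\CC^6$;
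\item[(ii)] the transformation $g_\lambda$ is not linearizable;
\item[(iii)] there are only finitely many $\lambda'\in\Lambda_d$ such that the subgroups $\langle g_{\lambda'}\rangle$ and $\langle g_\lambda\rangle$ are conjugate in $\Bir(\PP^3)$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{corollary:main}
The smallest $n$ such that $\Bir(\PP^n)$ contains a stably linearizable non-linearizable element of finite order is $n=3$. For every even $m$, the stably linearizable elements of order $m$ in $\Bir(\PP^3)$ form uncountably many conjugacy classes, which depend on arbitrarily many parameters.
\end{corollary}

\begin{example}
\label{example:involution}
For $m=2$ and $\lambda=w^3+1$, Theorem~\ref{theorem:main} applies to the involution
$$
(s,x,u)\longmapsto\Big(-s,\ x,\ \frac{s^2x^3+3x^2+3s^4x+s^2}{u}\Big).
$$
\end{example}

Some lower bound on $md$ is needed in Theorem~\ref{theorem:main}.

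\begin{example}
\label{example:linear}
Let $m=2$ and $\lambda=w+1$. Then $g_\lambda$ acts on the cubic threefold
$$
\big\{uv=x^3+3x^2+s^2(3x+1)\big\}\subset\CC^4
$$
by $(s,x,u,v)\mapsto(-s,x,v,u)$. The origin is a fixed double point, and the projection from it linearizes $g_\lambda$.
\end{example}

A variation of the construction works in dimension four.

\begin{theorem}
\label{theorem:four}
For every even $m\geqslant 2$, the group $\Bir(\PP^4)$ contains an element of order $m$ that is stably linearizable and not linearizable.
\end{theorem}

Two known ideas enter the proof of Theorem~\ref{theorem:main}. The first is the stable rationality of certain Ch\^atelet surfaces, due to Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSS}. The second is to use the sign in the Torelli theorem as a birational obstruction. It is due to Benoist and Wittenberg over non-closed fields \cite{BW}, and was applied to group actions in \cite{CTT}. What is new is the construction that allows both to be used at once. The polynomials \eqref{equation:P} give Ch\^atelet surfaces over $\CC(t)$ with arbitrarily many moduli, all of which become rational over the \emph{rational} field $\CC(\sqrt{t})$. This turns the Galois action into a Cremona transformation.

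Theorem~\ref{theorem:four} and our final application, Example~\ref{example:invisible}, also use the proof of Shokurov's conjecture in the recent preprint \cite{CKPZ}. Theorem~\ref{theorem:main} does not.

We begin with stable linearizability. Here is the result that we need.

\begin{theorem}[{\cite[Th\'eor\`eme~1]{BCTSS}}]
\label{theorem:BCTSS}
Let $K$ be a field of characteristic zero, and let $P\in K[x]$ be a monic irreducible cubic whose discriminant $a$ is not a square. Let $V$ be the surface $y^2-az^2=P(x)$. Then $V\times\PP^3_K$ is rational over $K$.
\end{theorem}

\begin{lemma}
\label{lemma:stable}
Let $G\subset\mathrm{GL}_n(\CC)$ be a finite group, let $L$ be the function field of $\CC^n$, and let $K=L^G$. Let $t\in K$ be a non-square, let $P\in K[x]$ be an irreducible cubic with discriminant in $t(K^*)^2$, and let $\ell\in K[x]$ be a non-zero polynomial of degree at most one. Let $V$ be the surface
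$$
y^2-tz^2=\ell(x)P(x),
$$
and let $G$ act on the field $L(V)=L\otimes_KK(V)$ through $L$. After adjoining three invariant variables, this action is isomorphic to the action on the function field of $\CC^n\times\CC^5$, where $G$ acts trivially on $\CC^5$.
\end{lemma}

\begin{proof}
If $\ell$ has a root $c$, substitute $x=c+1/x'$ and multiply the equation by $(x')^4$. The right hand side becomes an irreducible cubic in $x'$. So, in all cases, we may assume that the right hand side is an irreducible cubic. If its leading coefficient is $b$, the substitution $(x,y,z)\mapsto(bx,b^2y,b^2z)$ makes it monic. These operations do not change the discriminant modulo squares.

After rescaling $z$, Theorem~\ref{theorem:BCTSS} gives a $K$-isomorphism
$$
K(V)(a_1,a_2,a_3)\cong K(b_1,\ldots,b_5),
$$
where the $a_i$ and $b_j$ are variables. Tensoring it with $L$, we obtain the assertion.
\end{proof}

For linear forms $l_1,l_2$ in two variables, the binary cubic $\alpha l_1^3+\beta l_2^3$ has discriminant $-27\alpha^2\beta^2\det(l_1,l_2)^6$. Thus \eqref{equation:cubes} gives
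\begin{equation}
\label{equation:discriminant}
\mathrm{disc}_x\big(P_\lambda\big)=-108\,t\,\big(B^2-tA^2\big)^2.
\end{equation}
The identity \eqref{equation:cubes} also describes the curve
$$
C_\lambda^\circ=\big\{P_\lambda(x,s^m)=0\big\}\subset\CC^*\times\CC,
$$
where $s$ is the coordinate on $\CC^*$.

\begin{lemma}
\label{lemma:curve}
Let $\lambda\in\Lambda_d$. Then $P_\lambda(x,s^m)$ is an irreducible cubic over $\CC(s)$, and it defines a smooth curve in $\CC^*\times\PP^1$. The smooth projective model $C_\lambda$ of this curve has genus $md-2$.

If $md\geqslant 6$, then $C_\lambda$ is not hyperelliptic, and $C_{\lambda'}\cong C_\lambda$ for only finitely many $\lambda'\in\Lambda_d$.
\end{lemma}

\begin{proof}
Since $\lambda(w)\lambda(-w)$ has no multiple roots, $\lambda$ is not even. So $A\ne 0$, and $P_\lambda$ has degree $3$ in $x$. Put $w=s^k$. The substitution $\eta=(x+w)/(x-w)$ is an automorphism of $\CC^*\times\PP^1$. By \eqref{equation:cubes}, it transforms our equation into
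$$
\lambda(s^k)\,\eta^3=\lambda(-s^k).
$$
The polynomial $\lambda(s^k)\lambda(-s^k)$ has $md$ distinct roots. Denote the set of these roots by $\Sigma_\lambda$. It follows that the curve is smooth and irreducible, and that $s\colon C_\lambda\to\PP^1$ is a cyclic triple cover branched exactly over $\Sigma_\lambda$. By the Hurwitz formula, the genus is $md-2$.

Suppose that $md\geqslant 6$, so the genus is at least $4$. By the Castelnuovo--Severi inequality, a curve with maps to $\PP^1$ of degrees $2$ and $3$ has genus at most $2$. Hence $C_\lambda$ is not hyperelliptic. It has at most two pencils of degree $3$: in genus $4$ they are cut out by the rulings of the quadric containing the canonical curve, and in higher genus the pencil is unique by the same inequality. Therefore $C_\lambda$ determines $\Sigma_\lambda$ up to $\mathrm{PGL}_2(\CC)$ and finitely many choices.

The stabilizer of $\Sigma_\lambda$ in $\mathrm{PGL}_2(\CC)$ is finite, and it contains $s\mapsto\zeta s$. This leaves finitely many choices for the points $0$ and $\infty$, and hence for the coordinate $s$ up to scaling. The product of the elements of $\Sigma_\lambda$ is $\pm1$, which leaves finitely many scalings. Finally, $\lambda$ is monic and its roots are $k$-th powers of elements of $\Sigma_\lambda$, so there are finitely many choices for $\lambda$.
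\end{proof}

Next, we introduce the invariant that obstructs linearizability (cf. \cite{BW,CTT}). We use the following classical facts.
\begin{itemize}
\item A principally polarized abelian variety is a product of indecomposable ones, and these factors are uniquely determined as subvarieties. The Jacobian of a smooth irreducible curve of positive genus is indecomposable \cite[\S3]{CG}.
\item Let $C$ be a non-hyperelliptic curve of genus at least $3$. Every isomorphism of polarized Jacobians $\J(C)\to\J(C')$ has the form $\pm\phi_*$ for a unique sign and a unique isomorphism $\phi\colon C\to C'$ \cite[Theorem~12.1]{Milne}.
\end{itemize}

Let $Y$ be a smooth projective rational threefold with an action of a cyclic group $G=\langle g\rangle$ of order $m$. Its intermediate Jacobian $\J(Y)$ is the principally polarized abelian variety attached to the Hodge structure $H_3(Y,\ZZ)$ and its intersection form. The group $G$ acts on $\J(Y)$ and permutes its indecomposable factors.

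We say that a non-hyperelliptic curve $C$ of genus at least $3$ is \emph{twisted} for $Y$ if $\J(Y)$ has a $G$-invariant factor isomorphic to $\J(C)$ on which $g$ acts as $-\sigma_*$ for some $\sigma\in\mathrm{Aut}(C)$. Let $\mathcal{T}(Y)$ be the set of isomorphism classes of twisted curves. By the two facts above, this set is finite. It does not depend on the generator $g$, because $m$ is even, so every generator is an odd power of $g$.

\begin{lemma}
\label{lemma:invariant}
The set $\mathcal{T}(Y)$ is a $G$-birational invariant. It is empty if the action is linearizable.
\end{lemma}

\begin{proof}
By equivariant weak factorization \cite{AKMW,AT}, a $G$-birational map between smooth projective varieties is a composition of blow ups along smooth $G$-invariant centers and their inverses. Let $Y'\to Y$ be such a blow up, and let $\Gamma_1,\ldots,\Gamma_r$ be the one-dimensional components of its center. By \cite[Lemma~3.11]{CG}, we have
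$$
\J(Y')\cong\J(Y)\times\J(\Gamma_1)\times\cdots\times\J(\Gamma_r)
$$
as principally polarized abelian varieties. The map $H_1(\Gamma_i,\ZZ)\to H_3(Y',\ZZ)$ sends a loop to its preimage in the exceptional divisor, so this isomorphism is equivariant.

A non-zero factor $\J(\Gamma_i)$ is $G$-invariant only if $\Gamma_i$ is $G$-invariant, and then $g$ acts on it as $(g|_{\Gamma_i})_*$. By the uniqueness of the sign, such a factor does not give a twisted curve. Hence $\mathcal{T}(Y')=\mathcal{T}(Y)$. The last assertion follows from $\J(\PP^3)=0$.
\end{proof}

\begin{proposition}
\label{proposition:twisted}
Let $md\geqslant 6$ and $\lambda\in\Lambda_d$. Then $g_\lambda$ acts biregularly on a smooth projective rational threefold $Y_\lambda$ such that $C_\lambda\in\mathcal{T}(Y_\lambda)$.
\end{proposition}

\begin{proof}
Put $S=\CC^*\times\CC$ with coordinates $s,x$, and consider the conic bundle
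$$
\pi\colon U=\big\{uv=P_\lambda(x,s^m)\,h^2\big\}\subset S\times\PP^2\longrightarrow S,
$$
where $[u:v:h]$ are coordinates on $\PP^2$. The threefold $U$ is smooth, because $C_\lambda^\circ$ is smooth. The map $g_\lambda$ acts on it by
$$
\big(s,x,[u:v:h]\big)\longmapsto\big(\zeta s,x,[v:u:h]\big).
$$
Let $Y=Y_\lambda$ be an equivariant projective resolution of the closure of $U$ in $\PP^1\times\PP^1\times\PP^2$ that is an isomorphism over $U$.

We have $\pi^*(C_\lambda^\circ)=E^++E^-$, where the two components are given by $v=0$ and $u=0$. Both are isomorphic to $C_\lambda^\circ\times\PP^1$. If $f$ is a ruling of $E^+$, then $E^-\cdot f=1$, so $E^+\cdot f=-1$. The closures of $E^\pm$ in $C_\lambda\times Y$ are algebraic correspondences. They define maps
$$
c^\pm\colon H_1(C_\lambda,\ZZ)\longrightarrow H_3(Y,\ZZ),
$$
which are morphisms of Hodge structures up to a Tate twist. Every class in $H_1(C_\lambda,\ZZ)$ is represented by a cycle $\gamma$ in $C_\lambda^\circ$, and then $c^\pm(\gamma)$ is represented by the compact cycle $\gamma\times\PP^1$ in $E^\pm$.

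Thus intersection numbers can be computed in $U$. The self-intersection formula for $E^+$ gives
$$
c^+(\gamma)\cdot c^+(\gamma')=(E^+\cdot f)(\gamma\cdot\gamma')=-\gamma\cdot\gamma',
$$
just as for the exceptional divisor of the blow up of a curve. Hence $c^+$ is injective, and its image is a unimodular sub-Hodge structure, which splits off as an orthogonal direct summand. So $c^+$ identifies $\J(C_\lambda)$ with an indecomposable factor of $\J(Y)$.

Similarly, the closure of $U$ in $(\PP^1\times\PP^1)\times Y$ defines a map
$$
H_1(\PP^1\times\PP^1,\ZZ)\longrightarrow H_3(Y,\ZZ).
$$
Since $\pi$ is flat and proper, this map sends a cycle in $S$ to its preimage in $U$. For a cycle $\gamma$ in $C_\lambda^\circ$, the preimage is $c^+(\gamma)+c^-(\gamma)$. But $H_1(\PP^1\times\PP^1,\ZZ)=0$, so $c^-=-c^+$.

Let $\sigma$ be the automorphism $(s,x)\mapsto(\zeta s,x)$ of $C_\lambda$. Since $g_\lambda$ swaps $E^+$ and $E^-$, we get
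$$
(g_\lambda)_*\,c^+(\gamma)=c^-(\sigma_*\gamma)=c^+(-\sigma_*\gamma).
$$
Thus our factor is invariant, and $g_\lambda$ acts on it as $-\sigma_*$. By Lemma~\ref{lemma:curve}, the curve $C_\lambda$ is not hyperelliptic, so it is twisted.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $w=s^k$, $t=s^m$ and $v=P_\lambda(x,t)/u$. The map $g_\lambda$ swaps $u$ and $v$ and changes the sign of $w$. So the functions
$$
y=\frac{u+v}{2},\qquad z=\frac{u-v}{2w}
$$
are invariant, and they satisfy
$$
y^2-tz^2=P_\lambda(x,t).
$$
Let $V$ be the surface over $K=\CC(t)$ given by this equation, and let $L=\CC(s)$. Then $\CC(s,x,u)=L\otimes_KK(V)$, and $g_\lambda$ acts only on $L$, by $s\mapsto\zeta s$. The cubic $P_\lambda$ is irreducible over $K$ by Lemma~\ref{lemma:curve}, and its discriminant lies in $t(K^*)^2$ by \eqref{equation:discriminant}. So Lemma~\ref{lemma:stable} gives (i).

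By Proposition~\ref{proposition:twisted}, the set $\mathcal{T}(Y_\lambda)$ is not empty. So Lemma~\ref{lemma:invariant} gives (ii).

Suppose that $\langle g_{\lambda'}\rangle$ is conjugate to $\langle g_\lambda\rangle$. Since $\mathcal{T}$ does not depend on the generator, Lemma~\ref{lemma:invariant} and Proposition~\ref{proposition:twisted} give
$$
C_{\lambda'}\in\mathcal{T}(Y_{\lambda'})=\mathcal{T}(Y_\lambda).
$$
This set is finite, so (iii) follows from Lemma~\ref{lemma:curve}.
\end{proof}

It remains to prove Theorem~\ref{theorem:four} and to give one more example. For both, we need the following result, which was conjectured by Shokurov. Recall that a conic bundle $X\to S$ is \emph{standard} if it is flat, $X$ and $S$ are smooth and projective, and its relative Picard number is one.

\begin{theorem}[{\cite[Theorem~A]{CKPZ}}]
\label{theorem:Shokurov}
Let $X\to S$ be a standard conic bundle over a rational surface, and let $\Delta$ be its discriminant curve. If $|2K_S+\Delta|\ne\varnothing$, then $X$ is not rational.
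\end{theorem}

\begin{corollary}
\label{corollary:Shokurov}
Let $S_0$ be a smooth projective rational surface, and let $t,F\in\CC(S_0)^*$. Suppose that the Brauer class $(t,F)$ of order two ramifies along every component of a reduced curve $\Delta_0\in|-2K_{S_0}|$, and that $\Delta_0$ has no points of multiplicity greater than two. Then the threefold $y^2-tz^2=F$ is not rational.
\end{corollary}

\begin{proof}
By \cite[Theorem~1.13]{Sarkisov}, this threefold is birational over $S_0$ to a standard conic bundle $X\to S$, where $S\to S_0$ is a composition of blow ups. The Brauer class is unramified outside the discriminant $\Delta$, so $\Delta$ contains the proper transform $\widetilde{\Delta}_0$ of $\Delta_0$.

If $\rho$ is the blow up of a point of multiplicity $\mu$ of $\Delta_0$, with exceptional curve $E$, then
$$
2K+\widetilde{\Delta}_0\sim\rho^*\big(2K_{S_0}+\Delta_0\big)+(2-\mu)E.
$$
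Multiplicities do not increase under blow ups, so by induction $|2K_S+\widetilde{\Delta}_0|\ne\varnothing$. Hence Theorem~\ref{theorem:Shokurov} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:four}]
Take $\lambda=w^4+w^3+w^2+w+1\in\Lambda_4$, and write
$$
P=P_\lambda=(t+1)(x^3+3tx)+(t^2+t+1)(3x^2+t).
$$
Let $V_0$ be the complex threefold $y^2-tz^2=P$. It is unirational, being birational to the quotient of $\PP^3$ by $\langle g_\lambda\rangle$.

We claim that $V_0$ is not rational. Glue the surface $\mathbb{F}_1$ from two copies of $\CC\times\PP^1$ with coordinates $(t,x)$ and $(1/t,x/t)$. Let $E=\{x=\infty\}$ be its negative section, let $F_0$ and $F_\infty$ be the fibers $t=0$ and $t=\infty$, and let $C$ be the closure of $\{P=0\}$. Since
\begin{equation}
\label{equation:symmetry}
t^4P(x/t,1/t)=P(x,t),
\end{equation}
we have $C\sim 3E+4F_0$. Therefore
$$
\Delta_0=C+E+F_0+F_\infty\sim 4E+6F_0\sim-2K_{\mathbb{F}_1}.
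$$

By Lemma~\ref{lemma:curve}, the curve $C$ is smooth away from $F_0\cup F_\infty$. We have $P(x,0)=x^2(x+3)$ and $\partial P/\partial t(0,0)=1$. So $C$ is smooth along $F_0$ and misses the point $E\cap F_0$. By \eqref{equation:symmetry}, the same holds for $F_\infty$. Thus $\Delta_0$ has no points of multiplicity greater than two.

The residue of $(t,P)$ along $C$ is the class of $t$. It is not a square, because $\CC(C)$ has degree three over $\CC(t)$. The residue along $E$ is also the class of $t$. The residues along $F_0$ and $F_\infty$ are given by $x^2(x+3)$ in the respective charts. None of them is a square, so the claim follows from Corollary~\ref{corollary:Shokurov}.

Now let a generator of $G=\mumu_m$ act on $L=\CC(\tau,q)$ by $(\tau,q)\mapsto(\zeta^2\tau,\zeta q)$. Then $K=L^G=\CC(t,r)$, where $t=\tau^k$ and $r=q^2/\tau$. Let $V$ be the surface over $K$ given by
\begin{equation}
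\label{equation:fourfold}
y^2-tz^2=P(x,t)+r(3x^2+t).
\end{equation}
The right hand side is the cubic \eqref{equation:P} with $B$ replaced by $B+r$, so its discriminant lies in $t(K^*)^2$ by \eqref{equation:discriminant}. It is irreducible over $K$ by Gauss's lemma, because it is linear in $r$ and its two coefficients are coprime in $\CC(t)[x]$. By Lemma~\ref{lemma:stable}, the action of $G$ on $L(V)$ becomes linear after adjoining three invariant variables.

We claim that $L(V)$ is rational over $\CC$. It is the function field of the smooth quadric surface
$$
y^2-tz^2-\frac{3x^2+t}{\tau}\,q^2=P(x,t)
$$
in the variables $y,z,q$ over $\CC(\tau,x)$. It is enough to find a rational point at infinity on this quadric, that is, to represent $(3x^2+t)/\tau$ by the form $y^2-tz^2$. If $k$ is even, then $t$ is a square, and this form represents everything. Suppose that $k$ is odd. The non-zero values of the form make up a group. This group contains all squares, as well as $t=-t\cdot i^2$ and $3x^2+t=(\sqrt{3}x)^2-t\cdot i^2$. So it contains $\tau=t/\tau^{k-1}$ and $(3x^2+t)/\tau$. This proves the claim, and we obtain a stably linearizable subgroup $G\subset\Bir(\PP^4)$.

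Suppose that $G$ is linearizable. Since $G$ is cyclic, $L(V)$ is then the function field of a four-dimensional torus $T$ on which $G$ acts by translations. So $K(V)$ is the function field of the torus $T/G$. Let $Z$ be a smooth projective toric compactification of $T/G$.

Let $\nu$ be the divisorial valuation of $K(V)$ given by $r=0$ in \eqref{equation:fourfold}. Its residue field is $\CC(V_0)$. It ramifies in $L(V)$, because $q^2=r\tau$ and $\tau^k=t$, while $\nu(r)=1$ and $\nu(t)=0$. Since $T\to T/G$ is \'etale, the center of $\nu$ on $Z$ lies in the toric boundary.

If this center is a divisor, then $V_0$ is birational to a toric variety, so it is rational. Otherwise, $\nu$ is exceptional over the smooth variety $Z$, so $V_0$ is ruled by Abhyankar's lemma \cite[Theorem~VI.1.2]{Kollar}. Then $V_0$ is birational to $S'\times\PP^1$ for a surface $S'$. This surface is unirational, hence rational. In both cases $V_0$ is rational, which is a contradiction.
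\end{proof}

We finish by returning to the question of which invariants can replace birational rigidity. The transformations in Theorem~\ref{theorem:main} are invisible to stable invariants, but the intermediate Jacobian detects them. Here is an involution that escapes the intermediate Jacobian too.

\begin{example}[{cf. Example~\ref{example:linear}}]
\label{example:invisible}
Put
$$
F(x,t)=\big(x^3+3x^2+t(3x+1)\big)\big(x-1+t(x+1)\big),
$$
and let $\iota\in\Bir(\PP^3)$ be the involution $(s,x,u)\mapsto(-s,x,F(x,s^2)/u)$. As in the proof of Theorem~\ref{theorem:main}, its field of invariants is the function field of the threefold $y^2-tz^2=F(x,t)$, where $t=s^2$. The first factor of $F$ is $P_{w+1}$, so $\iota$ is stably linearizable by Lemma~\ref{lemma:stable}.

The two factors of $F$ define smooth curves $C$ and $\Gamma$ in $\PP^1\times\PP^1$, of degrees $3$ and $1$ over the $t$-line. The fiber $F_0=\{t=0\}$ meets $C$ at $x=0,-3$ and meets $\Gamma$ at $x=1$. The fiber $F_\infty$ meets $C$ at $x=\infty,-\frac13$ and meets $\Gamma$ at $x=-1$. So $C+\Gamma+F_0+F_\infty$ is a curve of bidegree $(4,4)$ without points of multiplicity greater than two. The residues of $(t,F)$ along its components are
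$$
t,\qquad t,\qquad (x+3)(x-1),\qquad (3x+1)(x+1),
$$
and none of them is a square. By Corollary~\ref{corollary:Shokurov}, the quotient of $\PP^3$ by $\iota$ is not rational. Since the quotient by a linear involution is toric, $\iota$ is not linearizable.

Now let $X_0$ be the conic bundle $uv=F(x,s^2)h^2$ over $\PP^1\times\PP^1$, where $u/h$ and $v/h$ take values in $\mathcal{O}(2,2)$. The involution $\iota$ acts on it biregularly, changing the sign of $s$ and swapping $u$ and $v$. The discriminant curve $R$ of $X_0$ consists of the preimages of $C$ and $\Gamma$. The first is rational by Lemma~\ref{lemma:curve}, with nodes at $(0,0)$ and $(\infty,\infty)$. The second is smooth and rational. They meet transversally at eight points, which lie over the four simple roots of $x^4+4x^3+2x+1$. Thus $X_0$ has ten ordinary double points. Let $X$ be their blow up.

The conic bundle is Zariski locally trivial outside $R$. Over $R$, it is a union of two $\PP^1$-bundles that meet in a section. Hence the class of $X$ in the Grothendieck ring of varieties is a polynomial in the class of the affine line, so $b_3(X)=0$. In particular, $\J(X)=0$.

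The fixed locus of $\iota$ in $X_0$ consists of two curves lying over $s=0$ and $s=\infty$. They are birational to the rational curves
$$
u^2=x^2(x+3)(x-1)\qquad\text{and}\qquad u^2=(3x+1)(x+1).
$$
Every other component of the fixed locus in $X$ is a component of the fixed locus of an automorphism of an exceptional quadric, so it is rational as well.

Therefore $\iota$ is a non-linearizable involution of a smooth projective rational threefold such that all its stable invariants are trivial, the intermediate Jacobian vanishes, and all components of the fixed locus are rational.
\end{example}

All our examples rely on swapping the components of singular conics, so they say nothing about odd orders. Is every stably linearizable element of odd order in $\Bir(\PP^3)$ linearizable?

\end{document}
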